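# Exponential inapproximability of the densest sublattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d_k(L)$ be the least determinant of a rank $k$ sublattice of a Euclidean lattice $L$ of rank $n$. We prove that $d_{n/2}(L)$ is NP-hard to approximate within a factor $2^{cn}$, for an absolute constant $c>0$. The exponent is optimal up to a factor $O(\log n)$ unless NP = coNP. The reduction is deterministic and has linear size, so under Gap-ETH the problem needs time $2^{\Omega(n)}$. On the way we obtain the same conclusions for approximating the dimension/length profile of a binary code within an additive error proportional to the length.

**Résumé.** Il est NP-difficile d'approcher à un facteur $2^{cn}$ près le plus petit déterminant d'un sous-réseau de rang $n/2$ d'un réseau euclidien de rang $n$. Sous l'hypothèse Gap-ETH, cette approximation exige un temps exponentiel.

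## 1. Introduction

### 1.1. Statement of the main results

Let $L\subset\mathbb R^n$ be a lattice of rank $n$, and let $1\le k\le n$. The determinant of a sublattice is its covolume in its real span. Put
$$d_k(L)=\min\{\det M : M\subseteq L,\ \operatorname{rank}M=k\}.$$
The number $\big(d_k(L)/(\det L)^{k/n}\big)^2$ is *Rankin's invariant*, and computing $d_k(L)$ is the *densest sublattice problem*. For $\gamma\ge1$, the problem $\mathrm{GapDSP}_\gamma$ asks us, given a basis of $L$, the rank $k$ and a rational $D>0$, to distinguish $d_k(L)\le D$ from $d_k(L)>\gamma D$.

We ask how large $\gamma$ can be while this problem remains hard. The simplest form of our answer is the following.

**Theorem 1.1.** *There is a constant $c>0$ such that $\mathrm{GapDSP}_\gamma$, with $k=n/2$ and $\gamma=2^{cn}$, is NP-hard under deterministic many-one reductions.*

Transference shows that little room is left.

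**Proposition 1.2.** *For $\gamma=n^k$, the problem $\mathrm{GapDSP}_\gamma$ is in coNP.*

So, unless NP = coNP, the threshold for $\log\gamma$ lies between $\Omega(n)$ and $O(n\log n)$.

Theorem 1.1 comes from a reduction whose size we can control. A *$\Delta$-formula* is a CNF formula with at most three variables in each clause, in which each variable occurs in at most $\Delta$ clauses. A formula with $v$ variables is *$\eta$-unsatisfiable* if every assignment falsifies at least $\eta v$ clauses.

**Theorem 1.3.** *Fix an integer $\Delta\ge1$ and rationals $\eta,\alpha\in(0,1)$. There are constants $c,C>0$ and a deterministic polynomial-time algorithm that maps a $\Delta$-formula $\varphi$ with $v$ variables to an integer $T$ and a lattice $2\mathbb Z^n\subseteq L\subseteq\mathbb Z^n$, where $n\le Cv$ and $\alpha n\in\mathbb Z$, such that:*

*(i) if $\varphi$ is satisfiable, then $d_{\alpha n}(L)\le 2^T$;*

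*(ii) if $\varphi$ is $\eta$-unsatisfiable, then $d_{\alpha n}(L)>2^{T+cn}$.*

**Corollary 1.4.** *Fix a rational $\alpha\in(0,1)$. Under Gap-ETH there are $c,\delta>0$ such that no algorithm approximates $d_{\alpha n}(L)$ within a factor $2^{cn}$ in time $O(2^{\delta n})$, even when $2\mathbb Z^n\subseteq L\subseteq \mathbb Z^n$.*

### 1.2. Strategy of the proof of Theorem 1.3

Let $H$ be a matrix over $\mathbb F_2$ with $\nu$ columns. Write $r(H,w)$ for the least rank of a set of $w$ of its columns. For $m\ge1$, let $L(H,m)$ be the lattice of arrays $x\in\mathbb Z^{\nu\times m}$ whose vector of row sums lies, modulo $2$, in the kernel of $H$.

**Proposition 1.5.** *For $1\le w\le\nu$,*
$$r(H,w)-\frac{3\nu}{m}\ \le\ \log_2 d_{mw}\big(L(H,m)\big)\ \le\ r(H,w).$$

The upper bound comes from coordinate sublattices. For the lower bound we count odd Plücker coordinates. The proposition reduces Theorem 1.3 to the following statement.

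**Theorem 1.6.** *Fix $\Delta,\eta,\alpha$ as in Theorem 1.3. There are $c_1,C_1>0$ and a deterministic polynomial-time algorithm that maps a $\Delta$-formula with $v$ variables to an integer $T$ and a binary matrix $H$ with $\nu\le C_1v$ columns, where $\alpha\nu\in\mathbb Z$. If the formula is satisfiable, then $r(H,\alpha\nu)\le T$. If it is $\eta$-unsatisfiable, then $r(H,\alpha\nu)\ge T+c_1\nu$.*

This has a meaning in coding theory. The function $w\mapsto w-r(H,w)$ is the dimension/length profile of the code $\ker H$ [Fo, We]. In the coset scheme of Ozarow and Wyner [OW], $r(H,w)$ is the number of secret bits that remain hidden from an adversary who reads $\nu-w$ coordinates of their choice.

To prove Theorem 1.6, we attach a subspace to each literal, so that assignments satisfying more clauses span fewer dimensions. The difficulty is that a set of $v$ literals need not be an assignment. It may be cheaper to take both literals of half the variables and neither literal of the rest.

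We prevent this with auxiliary subspaces, indexed by rational places of a function field over a fixed finite field. The subspaces are spanned by linear conditions on a pair of functions $(f,h)$. A literal asks that $f=0$ or $f=h$ at one place. An auxiliary condition asks that $f-h$ have a double zero. Every assignment extends to a function $\theta$ with values in $\{0,1\}$ at all the places concerned, and the pairs $(\theta h,h)$ then give a large solution space. Conversely, by Riemann–Roch, a selection of the same size loses one dimension for each variable that it leaves without a literal.

### 1.3. Earlier work

Rankin [Ra] introduced his invariant in 1953. Gama, Howgrave-Graham, Koy and Nguyen [GHKN] used the case $k=n/2$ for blockwise lattice reduction. Dadush and Micciancio [DM] compute $d_k(L)$ in time $k^{O(kn)}$, and Li and Nguyen [LN] give approximation algorithms.

The lower bounds known to us come from $k=1$, the shortest vector problem. They begin with Ajtai [Aj] and include Wan's deterministic NP-hardness for every constant factor [Wa] and a recent polynomial factor [X]. Adjoining short orthogonal vectors transfers such results to other ranks, with the same factor. Taking direct sums does not reach the range of Theorem 1.1. If an instance of rank $s$ has polynomial gap, then multiplying the gaps of $t$ copies gives only $\log\gamma=O(t\log s)$ in rank $ts$. Lower bounds for determinants of sublattices in terms of Hamming weights were used by Haviv and Regev [HR].

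For codes, the minimum distance is hard to approximate [DMS]. That result concerns the existence of a single word of small support, whereas Theorem 1.6 needs a subcode of linear dimension. The closest earlier work is Khot's [Kh], which excludes approximation schemes for minimum bisection and densest $k$-subgraph. It overcomes the same difficulty as we do, through a randomized reduction of size $2^{v^\epsilon}$. Such a reduction gives neither NP-hardness nor an exponential time bound. Constant-factor NP-hardness of the related uniform sparsest cut problem is the subject of [OA].

Our linear conditions adapt the key equations of Berlekamp–Welch decoding and of binary Goppa codes [Go]. The idea of a matroid whose rank drops on a large prescribed family of sets appears in Balcan and Harvey [BH]. Here we need such a family to be represented by a matrix over a fixed field.

### 1.4. Plan of the paper

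Section 2 collects facts about formulas, binary codes and function fields. Section 3 constructs the subspaces and proves Theorem 1.6. Section 4 proves Proposition 1.5, deduces the hardness results, and discusses the limits of the method. Section 5 proves Proposition 1.2.

## 2. Background on formulas, codes and function fields

### 2.1. Formulas

By the PCP theorem [ALMSS] and the reduction to bounded occurrence [PY], there are $\Delta$ and $\eta$ for which it is NP-hard to distinguish satisfiable from $\eta$-unsatisfiable $\Delta$-formulas.

*Gap-ETH* [Di, MR] asserts that for some $\Delta$, $\eta$ and $\delta_0>0$, no algorithm makes this distinction in time $O(2^{\delta_0v})$. The usual formulation only requires $O(v)$ clauses. The two forms are equivalent because the reduction of [PY] has linear size. One may read "algorithm" as deterministic or as randomized, provided that the same reading is used in Corollary 1.4.

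### 2.2. Binary codes

An *information set* of a $k$-dimensional subspace of $\mathbb F_2^n$ is a set of $k$ coordinates on which the subspace projects bijectively. A sublattice $M\subseteq\mathbb Z^n$ is *primitive* if $\mathbb Z^n/M$ is torsion-free.

**Lemma 2.1.** *Let $M\subseteq\mathbb Z^n$ be primitive of rank $k$. Its reduction $\overline M$ modulo $2$ has dimension $k$, and $(\det M)^2$ is at least the number of information sets of $\overline M$.*

*Proof.* The first claim holds because $M$ is a direct summand. By the Cauchy–Binet formula, $(\det M)^2$ is the sum of the squares of the maximal minors of a basis matrix. The minor indexed by an information set is odd. ∎

The next lemma is what makes the reduction deterministic.

**Lemma 2.2.** *Let $V\subseteq\mathbb F_2^a$ be a nonempty affine subspace of codimension $s<a/6$. Then $V$ contains a word whose Hamming weight differs from $a/2$ by at most $a^{3/4}$.*

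*Proof.* Each coordinate induces a linear form on the direction space of $V$. Call the coordinate *frozen* if this form is zero. Group the other coordinates into *classes* according to the form they induce.

Let $\mu$ be the mean weight on $V$. Then $2\mu-a$ is the number of coordinates frozen at $1$ minus the number frozen at $0$. Let $\omega$ be the number of unfrozen coordinates minus $\dim V$. Since $\dim V$ is at most the number of classes, we have $\omega\ge\sum(t-1)$, where $t$ runs over the class sizes. If $f$ coordinates are frozen initially, then initially $\omega=s-f$ and $|2\mu-a|\le f$.

Prescribing the value of an unfrozen coordinate lowers $\dim V$ by one and freezes exactly its class. If that class has size $t$, then $\omega$ falls by $t-1$ and $2\mu-a$ changes by at most $t$. We repeat the following steps for as long as one applies.

1. If some class has more than $\sqrt a$ elements, freeze it.
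2. Otherwise, if $\mu\ne a/2$, freeze a class of size one at the value that lowers $|2\mu-a|$ by one.

Classes frozen in step 1 have $t\le2(t-1)$, so together they contain at most $2(s-f)$ coordinates. Hence step 2 occurs at most $f+2(s-f)\le2s$ times. At every stage, at most $4s$ coordinates are frozen, and at most $2\omega\le2s$ lie in classes of size greater than one. Since $a>6s$, step 2 can always be carried out.

The process ends with an affine subspace of $V$ on which $\mu=a/2$ and all classes have size at most $\sqrt a$. Coordinates in different classes are pairwise independent under the uniform distribution. The variance of the weight is therefore at most $\sum t^2/4\le a^{3/2}$, and the lemma follows. ∎

### 2.3. Function fields

Put $q=2^{22}$. For a divisor $D$ of a function field of genus $g$ over $\mathbb F_q$, let $\mathcal L(D)$ be its Riemann–Roch space. We have $\dim\mathcal L(D)\ge\deg D+1-g$, with equality when $\deg D>2g-2$. We use two further results.

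**Theorem 2.3** (Garcia–Stichtenoth [GS], Shum et al. [SAKSD]). *For each $G=2^{11j}$ with $j\ge1$, there is a function field with constant field $\mathbb F_q$ and genus $g\le G$ that has a rational place $P_\infty$ and a set $\mathcal P$ of $2047G$ other rational places. For $0\le d<2047G$, a basis of the image of $\mathcal L(dP_\infty)$ under evaluation on $\mathcal P$ can be computed in deterministic time polynomial in $G$.*

**Theorem 2.4** (Mumford [Mu]). *If $\deg D\ge2g$ and $\deg D'\ge2g+1$, then the products of elements of $\mathcal L(D)$ and $\mathcal L(D')$ span $\mathcal L(D+D')$.*

**Remark 2.5.** For $d<2047G$, evaluation on $\mathcal P$ is injective on $\mathcal L(dP_\infty)$. We therefore store functions as vectors of values and multiply them coordinatewise. If also $d\ge6G$ and $P\in\mathcal P$, then $\mathcal L(dP_\infty-2P)$ is spanned by the products of $\mathcal L(3GP_\infty-P)$ and $\mathcal L((d-3G)P_\infty-P)$. So double zeros, like simple zeros, can be imposed by linear algebra in polynomial time.

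## 3. The space $W$ and the subspaces $V_\sigma$

### 3.1. Notation

Let $\varphi$ be a $\Delta$-formula with $v$ variables. By taking a bounded number of disjoint copies, we may assume that $v$ exceeds any given constant depending on $\Delta$ and $\eta$. Choose $G=2^{11j}$ with $v\le G<2^{11}v$, and take the function field of Theorem 2.3.

Choose $1000G+v$ places in $\mathcal P$ and evaluate $\mathcal L(995GP_\infty)$ on them. This map is injective, so its image has dimension at least $994G$ and codimension at most $7G$. Let $\mathcal B$ be the set of vectors in the image whose entries all lie in $\mathbb F_2$. A linear equation over $\mathbb F_q$ in binary unknowns amounts to $22$ equations over $\mathbb F_2$. Hence
$$\dim_{\mathbb F_2}\mathcal B\ge1000G+v-154G.$$
By Gaussian elimination we find $v$ of the chosen places, say $P_1,\dots,P_v$, such that $\mathcal B$ projects onto $\mathbb F_2^v$ on these coordinates. Let $A$ be the set of the remaining $1000G$ chosen places. We identify a set of places with the divisor that is their sum.

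**Lemma 3.1.** *For every $x\in\{0,1\}^v$ there is $\theta\in\mathcal L(995GP_\infty)$ such that $\theta(P_i)=x_i$ for all $i$, such that $\theta(P)\in\{0,1\}$ for all $P\in A$, and such that $S=\{P\in A:\theta(P)=1\}$ satisfies*
$$\big||S|-500G\big|\le(1000G)^{3/4}.$$

*Proof.* Take the words of $\mathcal B$ that equal $x$ on $P_1,\dots,P_v$, and restrict them to $A$. They form a nonempty affine subspace of $\mathbb F_2^A$ of codimension at most $154G$. Since $6\cdot154<1000$, Lemma 2.2 applies. ∎

### 3.2. Definition of $W$ and of the local conditions

Put
$$a=502G+v,\qquad K=500G+v,\qquad z=2G+v+1-g,$$
and
$$W=\mathcal L\big((a+995G)P_\infty-A\big)\oplus\mathcal L(aP_\infty).$$
Thus, if $(f,h)\in W$, then $f$ vanishes on $A$ and has pole order at most $1498G$ at $P_\infty$.

Let $\Sigma$ be the disjoint union of $A$ and the set of *literals* $(i,\epsilon)$, where $1\le i\le v$ and $\epsilon\in\{0,1\}$. Define subspaces of $W$ by
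$$Z_P=\{(f,h):\operatorname{ord}_P(f-h)\ge2\}\quad(P\in A),$$
$$Z_{(i,\epsilon)}=\{(f,h):f(P_i)=\epsilon\,h(P_i)\}.$$
Their codimensions are at most $2$ and at most $1$ respectively. They are computable in polynomial time by Remark 2.5. For $U\subseteq\Sigma$, put $Z(U)=\bigcap_{\sigma\in U}Z_\sigma$.

### 3.3. The solution spaces

**Proposition 3.2.** *(i) Let $x$ and $S$ be as in Lemma 3.1, and let $U_x=S\cup\{(i,x_i):1\le i\le v\}$. Then*
$$\dim_{\mathbb F_q}Z(U_x)\ge z-(|S|-500G).$$

*(ii) Let $U\subseteq\Sigma$ have $K$ elements, and let $s_0$ be the number of variables with no literal in $U$. Then*
$$\dim_{\mathbb F_q}Z(U)\le z-s_0.$$

*Proof.* (i) Take $\theta$ from Lemma 3.1, and let $h\in\mathcal L(aP_\infty-S)$. The function $f=\theta h$ vanishes on $S$ because $h$ does, and on $A\setminus S$ because $\theta$ does. So $(f,h)\in W$. At $P\in S$, both factors of $f-h=(\theta-1)h$ vanish. Also $f(P_i)=x_ih(P_i)$. Hence $(f,h)\in Z(U_x)$, and
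$$\dim Z(U_x)\ge a-|S|+1-g=z-(|S|-500G).$$

(ii) Put $u=|U\cap A|$. Let $B$ be the set of places $P_i$ for which both literals of the variable $i$ lie in $U$, and put $s_2=|B|$. Counting the elements of $U$ gives $u+v-s_0+s_2=K$, that is,
$$u+s_2=500G+s_0. \tag{3.1}$$
In particular $u\ge500G-v\ge499G$.

Suppose that $(f,0)\in Z(U)$. Then $f$ vanishes on $A$, and doubly on $U\cap A$. It therefore has at least $1499G$ zeros and at most $1498G$ poles, so $f=0$. Thus the map $(f,h)\mapsto h$ is injective on $Z(U)$.

Now let $(f,h)\in Z(U)$. At every place of $(U\cap A)\cup B$, both $f$ and $f-h$ vanish, and so $h$ vanishes. Hence $h\in\mathcal L(D)$, where $D=aP_\infty-(U\cap A)-B$. By (3.1),
$$\deg D=2G+v-s_0\ge2G>2g-2.$$
Riemann–Roch gives $\dim\mathcal L(D)=z-s_0$. ∎

### 3.4. The contribution of the clauses

Let $E$ be the $\mathbb F_2$-space with one basis vector $e_{C,\beta}$ for each clause $C$ and each assignment $\beta$ to the variables of $C$ that satisfies $C$. Let $E_{(i,\epsilon)}$ be spanned by those $e_{C,\beta}$ for which the variable $i$ occurs in $C$ and $\beta_i\ne\epsilon$. Its dimension is at most $4\Delta$. Put $E_P=0$ for $P\in A$.

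For an assignment $x$, the vector $e_{C,\beta}$ lies outside $\sum_iE_{(i,x_i)}$ exactly when $\beta$ is the restriction of $x$. Let $e_0$ be $\dim E$ minus the number of clauses. Then
$$\dim\sum_iE_{(i,x_i)}=e_0+\#\{\text{clauses falsified by }x\}. \tag{3.2}$$

Let $Z_\sigma^\perp$ be the annihilator of $Z_\sigma$ in the $\mathbb F_q$-dual $W^*$. Viewing all spaces over $\mathbb F_2$, define
$$V_\sigma=(Z_\sigma^\perp)^{\oplus\Delta}\oplus E_\sigma\ \subseteq\ (W^*)^{\oplus\Delta}\oplus E.$$
Each $V_\sigma$ has dimension at most $b=44\Delta$. Put
$$\rho(U)=\dim_{\mathbb F_2}\sum_{\sigma\in U}V_\sigma,\qquad \rho_K=\min_{|U|=K}\rho(U).$$
The function $\rho$ is monotone, and adding one element to $U$ increases it by at most $b$. By duality,
$$\rho(U)=22\Delta\big(\dim_{\mathbb F_q}W-\dim_{\mathbb F_q}Z(U)\big)+\dim\sum_{\sigma\in U}E_\sigma. \tag{3.3}$$
Finally put $\rho_*=22\Delta(\dim_{\mathbb F_q}W-z)+e_0$. This number is computable in polynomial time, since $z=\dim\mathcal L((2G+v)P_\infty)$.

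**Proposition 3.3.** *If $\varphi$ is satisfiable, then $\rho_K\le\rho_*+\lfloor\eta v/2\rfloor$. If $\varphi$ is $\eta$-unsatisfiable, then $\rho_K\ge\rho_*+\eta v$.*

*Proof.* Let $x$ satisfy $\varphi$, and put $\xi=(1000G)^{3/4}$. By Proposition 3.2(i), (3.2) and (3.3),
$$\rho(U_x)\le\rho_*+22\Delta\xi.$$
The size of $U_x$ differs from $K$ by at most $\xi$. Adding or removing that many elements gives $\rho_K\le\rho_*+66\Delta\xi$. Since $\xi=O(v^{3/4})$ and $v$ is large, the first claim follows.

Now let $\varphi$ be $\eta$-unsatisfiable, and let $U$ and $s_0$ be as in Proposition 3.2(ii). Choose $x$ so that $(i,x_i)\in U$ for all but $s_0$ variables. By (3.2),
$$\dim\sum_{\sigma\in U}E_\sigma\ge e_0+\eta v-4\Delta s_0.$$
Together with Proposition 3.2(ii) and (3.3), this gives
$$\rho(U)\ge\rho_*+22\Delta s_0+\eta v-4\Delta s_0\ge\rho_*+\eta v. \qquad∎$$

### 3.5. From subspaces to columns

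Put $N=|\Sigma|$, so that $N\le1002G<2^{21}v$. Fix an integer $t\ge b+2$. For each $\sigma$, choose a linear surjection $\pi_\sigma:\mathbb F_2^b\to V_\sigma$, and enlarge the ambient space by a new direct summand $R_\sigma\cong\mathbb F_2^t$.

Let $H_0$ be the matrix with one column $\pi_\sigma(y)+y'$ for each $\sigma\in\Sigma$ and each pair $(y,y')\in\mathbb F_2^b\oplus R_\sigma$. Zero and repeated columns are kept, so there are $\nu_0=2^{b+t}N$ columns. Put $w_0=2^{b+t}K$.

**Lemma 3.4.** *We have*
$$\rho_K+tK-(b+t)2^{-t/2}N\ \le\ r(H_0,w_0)\ \le\ \rho_K+tK.$$

*Proof.* For the upper bound, take all the columns attached to a set of $K$ indices that attains $\rho_K$.

For the lower bound, let $X$ be any set of $w_0$ columns. For each $\sigma$, the pairs $(y,y')$ used by $X$ span a subspace of $\mathbb F_2^b\oplus R_\sigma$, of codimension $j_\sigma$, say. Counting columns gives $\sum_\sigma2^{-j_\sigma}\ge K$.

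Let $U=\{\sigma:j_\sigma=0\}$ and $\kappa=\max(K-|U|,0)$. Then
$$\sum_{\sigma\notin U}2^{-j_\sigma}\ge\kappa,\qquad\rho(U)\ge\rho_K-b\kappa.$$

The columns of $X$ attached to $U$ span a space of dimension $\rho(U)+t|U|$. This space projects to zero in $\bigoplus_{\sigma\notin U}R_\sigma$. The columns attached to an index $\sigma\notin U$ project into $R_\sigma$, where they span a subspace of codimension at most $j_\sigma$. Hence
$$\operatorname{rank}X\ge\rho(U)+t|U|+\sum_{\sigma\notin U}\max(t-j_\sigma,0).$$

For every $j\ge1$ we have
$$\max(t-j,0)\ge(b+t)\big(2^{-j}-2^{-t/2}\big).$$
For $j=1$ this follows from $t\ge b+2$. For $2\le j\le t/2$ it follows from $t/2\ge(b+t)/4$. For $j>t/2$ the right side is negative. Therefore
$$\operatorname{rank}X\ge\rho_K-b\kappa+t|U|+(b+t)\kappa-(b+t)2^{-t/2}N.$$
Since $|U|+\kappa\ge K$, the lower bound follows. ∎

*Proof of Theorem 1.6.* Choose $t\ge b+2$ so large that $(b+t)2^{-t/2}\le2^{-23}\eta$, and put
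$$T=\rho_*+\lfloor\eta v/2\rfloor+tK.$$
By Proposition 3.3 and Lemma 3.4, we have $r(H_0,w_0)\le T$ if $\varphi$ is satisfiable, and $r(H_0,w_0)\ge T+\eta v/4$ if $\varphi$ is $\eta$-unsatisfiable.

It remains to obtain the ratio $\alpha$. Let $\nu$ be the least multiple of the denominator of $\alpha$ with $\alpha\nu\ge w_0$ and $(1-\alpha)\nu\ge\nu_0-w_0$. Then $\nu\le C_1v$ for a constant $C_1$. Form $H$ from $H_0$ by appending:

- $\alpha\nu-w_0$ zero columns;
- $(1-\alpha)\nu-(\nu_0-w_0)$ distinct unit vectors in new coordinates.

Using all the zero columns shows that $r(H,\alpha\nu)\le r(H_0,w_0)$. Conversely, any $\alpha\nu$ columns of $H$ include $w_0$ that are not appended zeros. Among these, replacing a new unit vector by an unused column of $H_0$ cannot increase the rank. So $r(H,\alpha\nu)=r(H_0,w_0)$.

We may take $c_1=\eta/(4C_1)$. After the application of Theorem 2.3, every step of the construction is linear algebra of polynomial size over a fixed field. ∎

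## 4. Determinants of sublattices

### 4.1. The lattices $L(H,m)$

Put $n=\nu m$. We identify the coordinates of $\mathbb Z^n$ with the cells of a $\nu\times m$ array. Let $\Phi:\mathbb F_2^n\to\mathbb F_2^\nu$ take row sums. Then
$$L=L(H,m)=\{x\in\mathbb Z^n:H\Phi(\overline x)=0\}.$$
For $U\subseteq\{1,\dots,\nu\}$, let $H_U$ be the submatrix with columns indexed by $U$, and let $\mathbb F_2^U\subseteq\mathbb F_2^\nu$ be the corresponding coordinate subspace.

**Lemma 4.1.** *Let $\mathcal C\subseteq\mathbb F_2^n$ be a subspace with information set $I$, and put $Y=\Phi(\mathcal C)$. Let $U$ be the set of rows that contain at least four cells of $I$. Let $d$ be the dimension of the image of $\mathbb F_2^U$ in $\mathbb F_2^\nu/Y$. Then $\mathcal C$ has at least $4^d$ information sets.*

*Proof.* The space $\mathcal C$ has a basis $(g_p)_{p\in I}$ with $g_p=\mathbf 1_p+u_p$, where $\mathbf 1_p$ is a unit vector and $u_p$ is supported outside $I$. Since $\Phi(g_p)\in Y$, a cell $p\in I$ in row $i$ satisfies
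$$\Phi(u_p)\equiv\mathbf 1_i\pmod Y.$$

Choose $J\subseteq U$ of size $d$ such that the vectors $\mathbf 1_i$, for $i\in J$, are independent modulo $Y$. Let $\tau\subseteq I$ consist of one cell from each row in $J$. There are at least $4^d$ choices of $\tau$.

The congruence shows that the vectors $u_p$, for $p\in\tau$, are linearly independent. So there is a set $\tau'$ of $d$ cells outside $I$ on which their restrictions are still independent.

A word of $\mathcal C$ that vanishes on $I\setminus\tau$ is a combination of the $g_p$ with $p\in\tau$. If it also vanishes on $\tau'$, it is zero. Hence $(I\setminus\tau)\cup\tau'$ is an information set. Its intersection with $I$ determines $\tau$, so these information sets are distinct. ∎

*Proof of Proposition 1.5.* Let $|U|=w$. The vectors of $L$ supported in the rows $U$ form a sublattice of $\mathbb Z^{U\times m}$ of index $2^{\operatorname{rank}H_U}$. This gives the upper bound.

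For the lower bound, let $M'\subseteq L$ have rank $mw$. Let $M$ be the intersection of its real span with $\mathbb Z^n$, so that $M$ is primitive. Apply Lemma 4.1 to $\mathcal C=\overline M$, with any information set $I$.

The index of $M\cap L$ in $M$ is $2^{\dim HY}$. By Lemmas 2.1 and 4.1, $\det M\ge2^d$. Since $M'\subseteq M\cap L$,
$$\log_2\det M'\ge d+\dim HY.$$
The subspace $\mathbb F_2^U\cap Y$ has codimension $d$ in $\mathbb F_2^U$. Therefore
$$d+\dim HY\ge\operatorname{rank}H_U.$$

Finally, $mw=|I|\le m|U|+3\nu$, so $|U|\ge w-3\nu/m$. Adding one column raises the rank by at most one. Hence $\operatorname{rank}H_U\ge r(H,w)-3\nu/m$. ∎

### 4.2. Proofs of the hardness results

*Proof of Theorem 1.3.* Take $H$, $T$ and $c_1$ from Theorem 1.6. Put $m=\lceil12/c_1\rceil$ and $L=L(H,m)$. The rank is $n=m\nu\le mC_1v$. A basis is obtained by putting the binary code $\ker(H\Phi)$ in systematic form.

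Apply Proposition 1.5 with $w=\alpha\nu$. If $\varphi$ is satisfiable, then $d_{\alpha n}(L)\le2^T$. If $\varphi$ is $\eta$-unsatisfiable, then
$$\log_2d_{\alpha n}(L)\ge T+c_1\nu-\frac{3\nu}m\ge T+\frac34c_1\nu.$$
So the theorem holds with $c=c_1/(2m)$ and $C=mC_1$. ∎

Theorem 1.1 follows on taking $\alpha=1/2$ and the constants $\Delta,\eta$ supplied by the PCP theorem. Corollary 1.4 follows on taking those supplied by Gap-ETH, with $\delta=\delta_0/(2C)$.

### 4.3. The constant $c$ and the limits of the method

The constant $c$ is effective but very small. The main loss is the factor $2^{b+t}$ in §3.5.

Curves of growing genus are needed to keep $q$ fixed. On the projective line, $q$ would have to grow with $v$. Each equation defining $\mathcal B$ would then cost about $\log v$ binary equations, and both the linear size and the linear gap would be lost.

A lattice containing $2\mathbb Z^n$ and contained in $\mathbb Z^n$ satisfies $1\le d_k(L)\le2^k$. Our lattices therefore cannot close the remaining gap between $2^{cn}$ and $n^{n/2}$. Corollary 1.4 also leaves open whether $d_k(L)$ can be computed in time $2^{O(n)}$ for all $k$.

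## 5. The case $\gamma=n^k$

We prove Proposition 1.2. Write $\lambda_i$ for successive minima and $L^*$ for the dual lattice. Banaszczyk's theorem [Ba] states that $\lambda_i(L)\lambda_{n+1-i}(L^*)\le n$ for all $i$.

A certificate consists of linearly independent vectors $y_1,\dots,y_n\in L^*$, in order of nondecreasing length, such that
$$D\prod_{i>n-k}\|y_i\|<1.$$
These conditions can be checked in polynomial time.

Suppose that a certificate exists, and let $x_1,\dots,x_k$ be a basis of a sublattice $M$. Some $k$ of the $y_i$ induce independent linear forms on the span of $M$. For these, $\det(\langle y_i,x_j\rangle)$ is a nonzero integer. By Hadamard's inequality,
$$1\le\det M\cdot\prod_{i>n-k}\|y_i\|.$$
Hence $d_k(L)>D$.

Conversely, suppose that $d_k(L)>n^kD$. Choose the $y_i$ to attain the successive minima of $L^*$. They have polynomial bit length, because they are no longer than the longest vector of the dual basis. Moreover,
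$$n^kD<d_k(L)\le\prod_{i\le k}\lambda_i(L)\le n^k\prod_{i>n-k}\|y_i\|^{-1}.$$
So they form a certificate. ∎
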